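\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gc}{\mathfrak c}
\newcommand{\ben}{\mathbb N}
\newcommand{\ber}{\mathbb R}
\newcommand{\beq}{\mathbb Q}
\newcommand{\bez}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ded}{ded}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Multiple sums in colourings of vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must a rational vector space be if every finite colouring of it is to admit an infinite set $X$ with $X+X+X$ monochromatic? Hindman, Leader and Strauss showed that the dimension must be at least $\aleph_\omega$, and Leader and Russell showed that $\beth_\omega$ is enough. We prove that the answer is exactly $\beth_\omega$. We also find the exact answer for any larger number of summands and any prescribed infinite size of $X$. For sums without repetition, we show that an abelian group has a finite colouring in which no uncountable set has its $k$-wise sums monochromatic if and only if its size is at most $\beth_{k-1}$. All of these results are proved in ZFC.
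\end{abstract}

\section{Introduction}

This paper is about the gap between two known theorems. Fix $k\geq2$, and write $kX$ for the set of sums of $k$ elements of $X$, with repetition allowed. Hindman, Leader and Strauss \cite[Theorem 2.8]{HLS} proved that a rational vector space of dimension less than $\aleph_\omega$ can be finitely coloured so that $kX$ is not monochromatic for any infinite $X$. Leader and Russell \cite{LR} proved that there is no such colouring once the dimension reaches $\beth_\omega=\sup\{\aleph_0,2^{\aleph_0},2^{2^{\aleph_0}},\ldots\}$. Under GCH these two cardinals coincide. Without GCH the gap may be very large, and it may contain the dimension $\gc$ of the reals.

For $k=2$, even the case of the reals cannot be settled in ZFC. Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky \cite{KLRSSV} showed, using a large cardinal, that consistently every finite colouring of $\ber$ admits an infinite $X$ with $X+X$ monochromatic. Zhang \cite{Z} removed the large cardinal. For $k\geq3$, on the other hand, a result of Soukup and Vidny\'anszky, reported in \cite{Z}, gives in ZFC a finite colouring of $\ber$ with no infinite monochromatic $kX$.

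Our main aim is to close the gap for every $k\geq3$. We show in ZFC that \emph{every rational vector space of dimension less than $\beth_\omega$ has a finite colouring with no infinite monochromatic $kX$}. So the theorem of Leader and Russell is best possible, whatever the cardinal arithmetic may be. The same turns out to be true of their bound for sets $X$ of any given infinite size.

The proof compares $2x+y$ with $x+2y$. In the case that matters these vectors have the same support, and we can tell them apart if we can pick out from that support a bounded number of coordinates, one of which belongs to just one of $x$ and $y$. We show that the ability to do this passes from the nodes of a tree to its branches. A theorem of Chernikov and Shelah \cite{CS}, which rests on pcf theory, then carries us from any cardinal to its power set in four such steps.

The colourings in \cite{HLS} actually exclude a smaller configuration than $kX$, namely the sums of $k$ distinct elements together with the multiples $kx$. Question 2.9 of \cite{HLS} asks whether this can be done for $\ber$ in ZFC. For $k=2$ it cannot, by the results above. We show that for every $k\geq3$ it can. For this smaller configuration we reach all finite successors of $\gc$, but we do not reach $\beth_\omega$.

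The other negative result of \cite{HLS} is a $2$-colouring of $\ber$ for which no set of size $\gc$ has all its sums of $k$ distinct elements the same colour. Komj\'ath \cite{K}, and independently Soukup and Weiss \cite{SW}, obtained a $2$-colouring of $\ber$ that deals with all uncountable sets. Fern\'andez-Bret\'on and Rinot \cite{FBR} treated arbitrary abelian groups when the number of summands is unbounded, and Feldman and Rinot \cite{FR} treated three summands in groups of size $\aleph_2$ when CH fails. In those two results infinitely many colours are made to appear. We ask only that the sums should not be monochromatic, and our other aim is to find exactly when this can be arranged. For $k$ summands and uncountable sets, the answer is that the group must have size at most $\beth_{k-1}$, which matches the Erd\H os--Rado theorem.

We now fix some notation. We write $\ben=\{1,2,\ldots\}$ and identify cardinals with initial ordinals. For an infinite cardinal $\theta$, put $\beth_0(\theta)=\theta$, $\beth_{n+1}(\theta)=2^{\beth_n(\theta)}$ and $\beth_\omega(\theta)=\sup_n\beth_n(\theta)$; we omit $\theta$ when it is $\omega$. For a set $I$, let $G(I)=\bigoplus_{\alpha\in I}\beq$. The \emph{coefficients} of $x\in G(I)$ are the numbers $x(\alpha)$, and $\supp(x)=\{\alpha:x(\alpha)\neq0\}$. If $\alpha$ and $\beta$ are distinct sequences of the same ordinal length, then $\Delta(\alpha,\beta)$ is the first place at which they differ. The lexicographic order on $0$--$1$ sequences is written $\prec$. A \emph{$\Delta$-system} is a family of sets any two of which have the same intersection, called the \emph{root}.

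\begin{definition}
Let $X$ be a subset of an abelian group and let $k\in\ben$.
\begin{itemize}
\item[(a)] $kX=\{x_1+\cdots+x_k:x_1,\ldots,x_k\in X\}$.
\item[(b)] $FS_k(X)=\{x_1+\cdots+x_k:x_1,\ldots,x_k\in X\text{ are distinct}\}$.
\end{itemize}
\end{definition}

In Section 2 we show that, for $k\geq3$ and infinite $\theta$, every finite colouring of $G(\kappa)$ admits a set $X$ of size $\theta$ with $kX$ monochromatic if and only if $\kappa\geq\beth_\omega(\theta)$ (Corollary \ref{exact}). In Section 3 we deal with $FS_k(X)\cup\{kx:x\in X\}$ (Theorem \ref{reals}). In Section 4, which can be read on its own, we deal with $FS_k(X)$ for uncountable $X$ (Theorem \ref{groups}).

\section{Preventing infinite $kX$ below $\beth_\omega$}

We first dispose of sets whose elements have more and more complicated coefficients. This can be done in any dimension.

\begin{definition}
A set $X\subseteq G(I)$ is \emph{bounded} if the supports of its elements have bounded size and only finitely many rationals occur as coefficients of its elements.
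\end{definition}

The next lemma is a variant of \cite[Theorem 2.5]{HLS}, and its proof uses the same ideas.

\begin{lemma}\label{bounded}
Let $I$ be a set and let $m\geq2$ be an integer. There is a colouring $c_0$ of $G(I)$ with at most $18$ colours such that, if $X\subseteq G(I)$ is not bounded and $u,v\in G(I)$, then $c_0(u+x)\neq c_0(v+mx)$ for some $x\in X$.
\end{lemma}

\begin{proof}
The colouring $c_0$ will be the product of three colourings.

For $n\geq0$, let $L_n$ be the set of $x$ such that all coefficients of $n!(m-1)^nx$ lie in $\bez[1/m]$. These are increasing subgroups with union $G(I)$. Let $\ell(x)$ be the least $n$ with $x\in L_n$. Note that $\ell(mx)=\ell(x)$, and that $(m-1)x\in L_n$ implies $x\in L_{n+1}$. So, for $n\geq2$, multiplication by $m$ permutes the cosets of $L_{n-2}$ contained in $L_n\setminus L_{n-1}$, and it fixes none of them. Colour these cosets with three colours so that each differs from its image. Let $c_1(x)$ be the colour of $x+L_{\ell(x)-2}$, with an arbitrary choice if $\ell(x)<2$. If $\ell(x)\geq\max\{\ell(u),\ell(v)\}+2$, then
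$$c_1(u+x)=c_1(x)\neq c_1(mx)=c_1(v+mx)\,.$$

Let $d(x)$ be the least $n\geq0$ such that all coefficients of $m^nx$ have denominators coprime to $m$, and let $c_2(x)$ be the parity of $d(x)$. If $d(x)\geq\max\{d(u),d(v)\}+2$, then $d(u+x)=d(x)$ and $d(v+mx)=d(x)-1$.

Let $\|x\|=\sum_\alpha|x(\alpha)|$. For $x\neq0$ let $c_3(x)$ be $\lfloor\frac32\log_m\|x\|\rfloor$ modulo $3$, and let $c_3(0)=0$. As $\|x\|\to\infty$, the ratio $\|v+mx\|/\|u+x\|$ tends to $m$. So for large $\|x\|$ the two integer parts differ by $1$ or $2$, and $c_3(u+x)\neq c_3(v+mx)$.

We are therefore done unless $\ell$, $d$ and $\|\cdot\|$ are all at most some integer $n$ on $X$. But then $n!(m-1)^nm^nx$ has integer coefficients and bounded norm for $x\in X$, and so $X$ is bounded.
\end{proof}

For the rest of this section, fix an infinite cardinal $\theta$. The main case is $\theta=\omega$.

\begin{definition}
Let $N<\omega$, and let $\sigma$ assign to each nonempty finite $S\subseteq I$ a sequence $\sigma(S)$ of $N$ elements of $S$, not necessarily distinct. A family $\mathcal A$ of nonempty finite subsets of $I$ is \emph{$\sigma$-tight} if, for all distinct $S,S'\in\mathcal A$, every entry of $\sigma(S\cup S')$ lies in $S\cap S'$. We call $\sigma$ a \emph{selector of width $N$} on $I$ if every $\sigma$-tight family has size less than $\theta$.
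\end{definition}

If $I$ has a selector of width $N$, then so does every set of size at most $|I|$. A set of size less than $\theta$ has fewer than $\theta$ finite subsets, and so has a selector of width $0$.

We have two ways to build selectors. The first is the counterpart of the stepping-up argument in \cite[Lemma 2.7]{HLS}.

\begin{lemma}\label{sup}
Let $\kappa$ be an infinite cardinal. If every set of size less than $\kappa$ has a selector of width $N$, then $\kappa$ has a selector of width $N+1$.
\end{lemma}

\begin{proof}
For each $\alpha<\kappa$, pick a selector $\sigma_\alpha$ of width $N$ on $\alpha+1$. Let $\sigma(S)$ consist of $\alpha=\max S$ followed by $\sigma_\alpha(S)$. If $S$ and $S'$ are distinct members of a $\sigma$-tight family, then $\max(S\cup S')\in S\cap S'$. So all members of the family have the same maximum $\alpha$, and the family is $\sigma_\alpha$-tight.
\end{proof}

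The second way is the key step. A \emph{branch of length $\mu$} in a tree $T$ is a sequence $b=\langle b(\gamma)\rangle_{\gamma<\mu}$ that is increasing in $T$ and has $b(\gamma)$ on level $\gamma$. Two distinct branches $b,b'$ of length $\mu$ differ at every level from $\Delta(b,b')$ onwards.

\begin{lemma}\label{tree}
Let $T$ be a tree, and let $B$ be the set of its branches of some fixed length. If the set $T$ has a selector of width $N$, then $B$ has a selector of width $N+2$.
\end{lemma}

\begin{proof}
Let $\tau$ be the selector on $T$, and write $\pi_\gamma(b)=b(\gamma)$. There is only one way to define $\sigma$ on singletons. Given a finite $S\subseteq B$ with $|S|\geq2$, let
$$\gamma=\gamma(S)=\max\{\Delta(p,q):p,q\in S,\ p\neq q\}\,,$$
and choose $p$ and $q$ attaining the maximum. Then $\pi_\gamma$ is injective on $S$. Let $\sigma(S)$ consist of $p$, $q$, and the $N$ elements of $S$ that $\pi_\gamma$ sends to the entries of $\tau(\pi_\gamma[S])$.

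Let $\mathcal A$ be $\sigma$-tight, with at least two members. If $S,S'\in\mathcal A$ are distinct, then the first two entries of $\sigma(S\cup S')$ lie in both sets, so $\gamma(S)=\gamma(S\cup S')=\gamma(S')$. Thus all of these levels have one value $\gamma$. As $\pi_\gamma$ is injective on $S\cup S'$, we have $\pi_\gamma[S]\neq\pi_\gamma[S']$. Also, the entries of $\tau(\pi_\gamma[S]\cup\pi_\gamma[S'])$ are images of elements of $S\cap S'$. So $\{\pi_\gamma[S]:S\in\mathcal A\}$ is a $\tau$-tight family of the same size as $\mathcal A$, whence $|\mathcal A|<\theta$.
\end{proof}

For an infinite cardinal $\kappa$, let $\ded\kappa$ be the supremum of the cardinals $\lambda$ for which there are a regular $\mu$ and a tree of size at most $\kappa$ with $\lambda$ branches of length $\mu$. This agrees with the usual definition in terms of Dedekind cuts \cite[Fact 1.1]{CS}. It is consistent that $\ded\kappa<2^\kappa$ for some $\kappa$, but the following holds in ZFC.

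\begin{theorem}[Chernikov and Shelah \cite{CS}]\label{CS}
For every infinite cardinal $\kappa$, one has $2^\kappa\leq\ded(\ded(\ded(\ded\kappa)))$.
\end{theorem}

\begin{lemma}\label{beth}
For each $n<\omega$, there is a selector of width $12n+1$ on $\beth_n(\theta)$.
\end{lemma}

\begin{proof}
The case $n=0$ follows from Lemma \ref{sup}. Suppose that an infinite cardinal $\kappa$ has a selector of width $N$. By Lemma \ref{tree}, every set of size less than $\ded\kappa$ has one of width $N+2$. So $\ded\kappa$ has one of width $N+3$, by Lemma \ref{sup}. Doing this four times and applying Theorem \ref{CS}, we obtain a selector of width $N+12$ on $2^\kappa$.
\end{proof}

\begin{theorem}\label{main}
Let $n<\omega$. There is a colouring $c$ of $G(\beth_n(\theta))$ with at most $2^{12n+2}\cdot3^2$ colours such that every set $X$ of size $\theta$ contains elements $x$ and $y$ with
$$c(2x+y)\neq c(x+2y)\,.$$
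For this colouring, $kX$ is not monochromatic for any $k\geq3$ and any $X$ of size $\theta$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a selector of width $N=12n+1$ on $\beth_n(\theta)$, and let $c_0$ be given by Lemma \ref{bounded} with $m=2$. For a nonzero rational $q$, let $\xi(q)$ be the parity of $\lfloor\log_2|q|\rfloor$, so that $\xi(2q)\neq\xi(q)$. For $z\neq0$, put
$$c(z)=\big(c_0(z),\xi(z(\alpha_1)),\ldots,\xi(z(\alpha_N))\big),\quad\text{where }\sigma(\supp(z))=(\alpha_1,\ldots,\alpha_N)\,.$$
Put $c(0)=(c_0(0),0,\ldots,0)$. This uses at most $18\cdot2^N$ colours.

Suppose that $|X|=\theta$ and that $c(2x+y)=c(x+2y)$ for all $x,y\in X$. We may assume that $0\notin X$. Fixing $y\in X$ and taking $u=2y$ and $v=y$ in Lemma \ref{bounded}, we see that $X$ is bounded.

Call two vectors \emph{compatible} if they agree on the intersection of their supports. Every infinite subset of $X$ contains two distinct compatible vectors. Indeed, by boundedness it has an infinite subset whose supports form a $\Delta$-system, and there are only finitely many possible restrictions to the root. The Erd\H os--Dushnik--Miller theorem \cite{DM} says that a graph on $\theta$ vertices with no infinite independent set has a complete subgraph of size $\theta$. So we may assume that all elements of $X$ are compatible. In particular their supports are distinct.

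Let $x,y\in X$ be distinct, with supports $S$ and $S'$. By compatibility, $2x+y$ and $x+2y$ both have support $S\cup S'$. At a coordinate lying in just one of $S$ and $S'$, their coefficients differ by a factor of $2$. As the two vectors have the same colour, every entry of $\sigma(S\cup S')$ must lie in $S\cap S'$. Thus the supports of the elements of $X$ form a $\sigma$-tight family of size $\theta$, which is impossible.

For the last assertion, fix $x_0\in X$ and let $Y=X+\frac{k-3}{3}x_0$. Then $|Y|=\theta$ and $3Y\subseteq kX$, and we have just seen that $3Y$ is not monochromatic.
\end{proof}

\begin{corollary}\label{exact}
Let $k\geq3$, let $\theta$ be an infinite cardinal, and let $V$ be a rational vector space. The following are equivalent.
\begin{itemize}
\item[(a)] For every finite colouring of $V$, there is $X\subseteq V$ with $|X|=\theta$ and $kX$ monochromatic.
\item[(b)] The dimension of $V$ is at least $\beth_\omega(\theta)$.
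\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b). The converse is the theorem of Leader and Russell \cite[Section 3]{LR}.
\end{proof}

For example, with $\theta=\omega$, the space $G(\aleph_\omega)$ satisfies (a) exactly when $\aleph_\omega$ is a strong limit cardinal. The hypothesis $k\geq3$ cannot be dropped, since in the model of \cite{Z} the reals satisfy (a) with $k=2$ and $\theta=\omega$. We have not tried to minimise the number of colours.

\section{Preventing infinite $FS_k(X)\cup\{kx:x\in X\}$ in $\ber$}

Throughout this section, fix $k\geq3$. We must now tell $kx$ from a sum of $k$ distinct elements, and these need not have the same support. The idea is to recover the shape of the support of one summand from the shape of the support of the sum.

Identify $\ber$ with $G(\{0,1\}^\omega)$. Given $S=\{\alpha_1\prec\cdots\prec\alpha_n\}\subseteq\{0,1\}^\omega$, let
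$$w(S)=\big(\Delta(\alpha_1,\alpha_2),\ldots,\Delta(\alpha_{n-1},\alpha_n)\big)\,.$$
If $n\geq2$, the \emph{closest pair} of $S$ is the pair $(\alpha_i,\alpha_{i+1})$ that gives the first maximal entry of $w(S)$. Equivalently, it is the leftmost pair from $S$ on which $\Delta$ is largest. The idea of colouring by such a pair comes from \cite{K} and \cite{SW}.

\begin{definition}\label{defh}
We define $h(w)$, for finite sequences $w$ of integers, by recursion on length. If $w$ has at least two entries, let $t$ be the largest entry adjacent to the first maximal entry, and let $p$ be the number of entries greater than $t$. If $p>0$ and $w$ has at least $(k-1)p$ entries, form $w^-$ by deleting the $(k-1)p$ largest entries (breaking ties from the left), and put $h(w)=h(w^-)+1$. In all other cases put $h(w)=0$.
\end{definition}

\begin{theorem}\label{reals}
There is a colouring of $\ber$ with at most $144$ colours such that $FS_k(X)\cup\{kx:x\in X\}$ is not monochromatic for any infinite $X\subseteq\ber$.
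\end{theorem}

\begin{proof}
Let $c_0$ be given by Lemma \ref{bounded} with $m=k$, and let $\xi(q)$ be the parity of $\lfloor\log_k|q|\rfloor$. The colour of $z$ records $c_0(z)$, the parity of $h(w(\supp(z)))$, and the two values $\xi(z(\alpha))$ and $\xi(z(\beta))$, where $(\alpha,\beta)$ is the closest pair of $\supp(z)$. (Take these two values to be $0$ if the support has fewer than two points.)

Suppose that $X$ is infinite and $FS_k(X)\cup\{kx:x\in X\}$ is monochromatic. Let $u$ be a sum of $k-1$ distinct elements of $X$. Applying Lemma \ref{bounded} with $v=0$ to the rest of $X$, we see that $X$ is bounded. So there are distinct $x_1,x_2,\ldots\in X$, with supports $S_i=\{\alpha^1_i\prec\cdots\prec\alpha^n_i\}$, such that $x_i(\alpha^s_i)$ depends only on $s$.

Passing to a subsequence, we may assume that each sequence $\langle\alpha^s_i\rangle_{i\in\ben}$ is constant or strictly $\prec$-monotone, with limit $\zeta^s$ say. Let $M$ be the set of $s$ for which it is not constant, and note that $M\neq\emptyset$. We may also assume that the points $\alpha^s_i$ with $s\in M$ are distinct from one another and from all the limits. The support of a sum of distinct $x_i$ is then the union of their supports.

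Case (I). The entries of the sequences $w(S_j)$ are unbounded. Let $U=S_1\cup\cdots\cup S_{k-1}$. For $j\geq k$, the set $U\setminus S_j$ does not depend on $j$ and contains none of the limits. Hence the values $\Delta(\alpha,\beta)$, for $\alpha\in U\setminus S_j$ and $\beta\in(U\cup S_j)\setminus\{\alpha\}$, are bounded independently of $j$. So we can choose $j\geq k$ such that $U\cup S_j$ and $S_j$ have the same closest pair, and this pair includes a point $\alpha^s_j$ with $s\in M$. At that point the coefficients of $x_1+\cdots+x_{k-1}+x_j$ and $kx_j$ differ by a factor of $k$. So these vectors have different colours, a contradiction.

Case (II). The entries are bounded. We may assume that $w(S_i)$ is a fixed sequence $w$, and then $w(\{\zeta^1,\ldots,\zeta^n\})=w$ too. For $s\in M$, put $\delta^s_i=\Delta(\alpha^s_i,\zeta^s)$. Passing to a subsequence again, we may assume that every $\delta^s_i$ exceeds every entry of $w$, that $\delta^s_i<\delta^{s'}_j$ for all $s,s'\in M$ when $i<j$, and that the set of $s\in M$ maximising $\delta^s_i$ does not depend on $i$.

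The sequence $w^*=w(S_1\cup\cdots\cup S_k)$ is then obtained from $w$ by inserting, for each $s\in M$, the block $\delta^s_1,\ldots,\delta^s_{k-1}$ or its reverse. Different blocks are separated by entries of $w$. The first maximal entry of $w^*$ is $\delta^s_{k-1}$ for a maximising $s$. Since $k\geq3$, its largest neighbour is $\delta^s_{k-2}$. The entries greater than this are precisely the $\delta^{s'}_{k-1}$ with $s'\in M$. So $p=|M|$ in Definition \ref{defh}, and $(w^*)^-=w$. Thus $h(w^*)=h(w)+1$, and $x_1+\cdots+x_k$ and $kx_1$ have different colours, a contradiction.
\end{proof}

Lemma 2.7 of \cite{HLS} says that, for infinite $\kappa$, if $r$ colours suffice to exclude this configuration in $G(\lambda)$ for every $\lambda<\kappa$, then $2r$ colours suffice in $G(\kappa)$. So for $k\geq3$ we may replace $\aleph_n$ in \cite[Theorem 2.8]{HLS} by $\gc^{+n}$, the $n$th successor of $\gc$, without using more colours.

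\begin{corollary}
Let $n<\omega$. There is a colouring of $G(\gc^{+n})$ with at most $2^{4+n}\cdot3^2$ colours such that $FS_k(X)\cup\{kx:x\in X\}$ is not monochromatic for any infinite $X$.
\end{corollary}

\begin{question}
For which $k\geq3$ does ZFC prove that $G(2^\gc)$ has a finite colouring with this property?
\end{question}

\section{Preventing uncountable $FS_k(X)$ in abelian groups}

Now fix $k\geq2$. We shall colour the finite subsets of $\beth_{k-1}$ so that the unions of $k$ members of an uncountable $\Delta$-system never all have the same colour. The colouring iterates $\Delta$, as in the stepping-up method of Erd\H os, Hajnal and Rado \cite{EHR}, and compares a well-ordering with a lexicographic ordering, as in Sierpi\'nski's colouring of pairs of reals. The difficulty is that the colouring is not told which points come from which member of the $\Delta$-system.

For $0\leq d\leq k-1$ let $I_d=\beth_{k-1-d}$, so that $I_{k-1}=\omega$. For $d\leq k-2$, fix an identification of $I_d$ with the set of $0$--$1$ sequences of length $I_{d+1}$. Then $I_d$ carries both its well-ordering $<$ and the ordering $\prec$, and $\Delta$ maps pairs from $I_d$ into $I_{d+1}$. For finite $S\subseteq I_d$, let
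$$\partial S=\{\Delta(\alpha,\beta):\alpha,\beta\in S,\ \alpha\neq\beta\}\subseteq I_{d+1}\,.$$
For finite $S\subseteq I_0$, let $\rho(S)=\max\partial^{k-1}S$, with $\rho(S)=-1$ if this set is empty. Note that $\partial$ and $\rho$ are monotone under inclusion.

Let $S\subseteq I_0$ be finite and let $e\in\partial^{d+1}S$. If $\alpha\prec\beta$ are in $\partial^dS$ and $\Delta(\alpha,\beta)=e$, call $\alpha$ a \emph{left end} and $\beta$ a \emph{right end} of $e$. Let $l(e)$ and $r(e)$ be the $\prec$-least left end and the $\prec$-least right end of $e$. Both extend the lexicographically first sequence of length $e$ at which $\partial^dS$ splits, so $\Delta(l(e),r(e))=e$.

\begin{definition}\label{defchi}
Let $S\subseteq I_0$ be finite. If $\rho(S)=-1$, put $\chi(S)=\emptyset$. Otherwise put $e_\emptyset=\rho(S)$. For each $0$--$1$ word $s$ of length $|s|\leq k-2$, given $e_s\in\partial^{k-1-|s|}S$, put $e_{s0}=l(e_s)$ and $e_{s1}=r(e_s)$. Let $\chi(S)$ be the set of such words $s$ for which $e_{s0}<e_{s1}$.
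\end{definition}

Thus $\chi$ takes at most $2^{2^{k-1}-1}$ values.

\begin{lemma}\label{large}
For every integer $M$, every sufficiently large finite subset of $I_0$ has a subset $S$ with $|S|=k$ and $\rho(S)>M$.
\end{lemma}

\begin{proof}
We show by downward induction on $d$ that every sufficiently large finite subset of $I_d$ has a subset $S$ of size $k-d$ with $\max\partial^{k-1-d}S>M$. This is clear for $d=k-1$.

For $d<k-1$, any set of at least $2^n$ points of $I_d$ contains points $y_0,\ldots,y_n$ with $\Delta(y_i,y_j)=\delta_i$ for $i<j$, where $\delta_0<\cdots<\delta_{n-1}$. (Split the set at the first place where its members disagree, take $y_0$ from the smaller part, and continue in the larger part.) If $n$ is large, the induction hypothesis provides a suitable set of $k-d-1$ of the $\delta_i$. Let $S$ consist of the corresponding $y_i$ together with $y_n$.
\end{proof}

In what follows, to \emph{thin} an uncountable subset of $\omega_1$ is to replace it by an uncountable subset. Any ordinal-valued function on such a set becomes constant or strictly increasing after thinning.

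For $d\leq k-2$, a \emph{cone} in $I_d$ is the set of all extensions of a given sequence of length at most $I_{d+1}$. Any two cones are nested or disjoint. We shall often use the following fact.
\begin{itemize}
\item[$(*)$] If $C$ is a cone and $\beta\notin C$, then $\Delta(\alpha,\beta)$ and the $\prec$-order of $\alpha$ and $\beta$ are the same for all $\alpha\in C$.
\end{itemize}

\begin{definition}
Let $\Omega\subseteq\omega_1$ be uncountable, let $d\leq k-2$, and let $f,g:\Omega\to I_d$ be injective.
\begin{itemize}
\item[(a)] $f$ is a \emph{comb} if there is $z\in I_d\setminus f[\Omega]$ such that $f'(a)=\Delta(f(a),z)$ is strictly increasing in $a$.
\item[(b)] $f$ is \emph{wild} if no restriction of $f$ to an uncountable set is a comb.
\item[(c)] $f$ and $g$ are \emph{twins} if, for every cone $C$, the sets $f^{-1}[C]$ and $g^{-1}[C]$ differ by a countable set.
\end{itemize}
\end{definition}

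If $f$ is a comb, then $\Delta(f(a),f(b))=f'(a)$ whenever $a<b$, so $f'$ does not depend on the choice of $z$. There are no combs when $d=k-2$, since $I_{k-1}$ is countable.

\begin{lemma}\label{cones}
If $f$ is wild, then there are two disjoint cones with uncountable preimages under $f$. If $f$ is a comb, then there are no two such cones. In particular, a comb and a wild function are never twins.
\end{lemma}

\begin{proof}
Let $f$ be wild. If the cones with uncountable preimage were nested, some point $z$ would lie in all of them. After thinning, $\Delta(f(a),z)$ is defined and constant. This gives a cone with uncountable preimage that omits $z$, a contradiction.

If $f$ is a comb and $a<b$, then a cone containing $f(a)$ and $f(b)$ contains $f(c)$ for all $c>a$. So any two cones with uncountable preimage meet.
\end{proof}

Until the end of the proof of Lemma \ref{swap}, fix a $\Delta$-system $\langle S_a\rangle_{a\in\Omega}$ of distinct finite subsets of $I_0$, where $\Omega\subseteq\omega_1$ is uncountable. For finite $u\subseteq\Omega$, write $S(u)=\bigcup_{a\in u}S_a$.

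We define finite sets $F_d$ of functions $\Omega\to I_d$, thinning $\Omega$ as we go and identifying functions that become equal. We may assume that all $S_a$ have the same size. Let $F_0$ consist of the functions that send $a$ to the first, second, \ldots\ element of $S_a$. Given $F_d$ with $d\leq k-2$, thin $\Omega$ so that the following hold.
\begin{itemize}
\item[(1)] Each member of $F_d$ is constant or strictly $<$-increasing. In the second case we call it \emph{moving}. Distinct $f,g\in F_d$ have disjoint ranges, and the $\prec$-order of $f(a)$ and $g(a)$ does not depend on $a$.
\item[(2)] Each moving member of $F_d$ is a comb or is wild.
\item[(3)] If two moving members of $F_d$ are not twins, then some cone contains the range of one and is disjoint from the range of the other.
\item[(4)] If $f,g\in F_d$ are twin combs, possibly equal, then $\Delta(f(a),g(b))=f'(a)$ for all $a<b$, and the $\prec$-order of $f(a)$ and $g(b)$ is the same for all $a<b$.
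\end{itemize}
Conditions (1)--(3) are arranged directly, one function or one pair at a time. For (4), let $z$ witness that $f$ is a comb, and thin so that the $\prec$-order of $f(a)$ and $z$ is constant. The cone given by the first $f'(a)+1$ entries of $z$ omits $f(a)$ and contains $f(b)$ for all $b>a$. It therefore contains $g(b)$ for all but countably many $b$. Thinning by recursion on $\omega_1$, we may assume that it contains $g(b)$ for all $b>a$, and then $(*)$ gives (4). All four conditions survive further thinning.

Let $F_{d+1}$ consist of the functions $a\mapsto\Delta(f(a),g(a))$ for distinct $f,g\in F_d$, together with the functions $f'$ for combs $f\in F_d$. At the end, thin so that all members of $F_{k-1}$ are constant. Induction on $d$, using $f'(a)=\Delta(f(a),f(b))$ with $b$ the next element of $u$, gives the following.
\begin{itemize}
\item[(5)] If $a\in u$ and $u$ has at least $d$ elements greater than $a$, then $f(a)\in\partial^dS(u)$ for every $f\in F_d$.
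\end{itemize}

A wild function cannot be made to behave uniformly on all pairs from one uncountable set. So we shall draw the different indices from different sets.

\begin{definition}
A \emph{box} is a product $A_1\times\cdots\times A_m$ of disjoint uncountable subsets of $\Omega$. We thin a box by thinning its factors. A \emph{term of depth $d$} is a function of $(a_1,\ldots,a_m)$ that is either a constant in $I_d$ or of the form $f(a_i)$ with $f\in F_d$ moving.

The box is \emph{tame} if there are finite sets $T_d$ of terms of depth $d$, for $d\leq k-1$, with the following properties. The set $T_d$ contains $f(a_i)$ for all $f\in F_d$ and all $i$. Distinct members of $T_d$ differ at every point of the box. Finally, for $d\leq k-2$ and distinct $p,q\in T_d$, either
\begin{itemize}
\item[(i)] $\Delta(p,q)\in T_{d+1}$, and the $\prec$-order of $p$ and $q$ is constant on the box; or
\item[(ii)] $p=f(a_i)$ and $q=g(a_j)$, where $i\neq j$ and $f,g$ are twin combs.
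\end{itemize}
\end{definition}

A tame box stays tame if we thin it or omit some of its factors.

\begin{lemma}\label{tame}
Every box can be thinned to a tame box.
\end{lemma}

\begin{proof}
Start with just the required terms $f(a_i)$ in each $T_d$, and treat $d=0,1,\ldots,k-2$ in turn. By (1), removing finitely many points from each factor makes distinct members of $T_d$ differ everywhere. We now go through the pairs $p,q\in T_d$ that do not satisfy (ii). For each of them we obtain (i) by thinning the box and adding at most one constant to $T_{d+1}$.

This is trivial if both terms are constant. If they involve the same variable, it follows from (1) and the definition of $F_{d+1}$.

Suppose that $p=f(a_i)$ and $q$ is a constant $z\notin f[A_i]$. Thin $A_i$ so that the $\prec$-order of $f(a_i)$ and $z$ is fixed and $\Delta(f(a_i),z)$ is constant or strictly increasing. In the second case $f$ is a comb by (2), and $\Delta(p,q)=f'(a_i)\in T_{d+1}$.

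Suppose finally that $p=f(a_i)$ and $q=g(a_j)$ with $i\neq j$. We can arrange that some cone contains one of $f[A_i]$ and $g[A_j]$ and is disjoint from the other. If $f$ and $g$ are not twins, this is (3). If they are twins, then both are wild. Lemma \ref{cones} then gives two disjoint cones whose preimages under $f$ meet $A_i$ in uncountable sets, and one of these cones omits $g(b)$ for uncountably many $b\in A_j$. In either case, $(*)$ allows us to replace the term lying in the cone by a fixed point of the cone, and we are back in the previous paragraph.
\end{proof}

In case (ii), condition (4) shows that $\Delta(p,q)$ is given by a term of $T_{d+1}$ as soon as the order of $a_i$ and $a_j$ is known. Induction on $d$ therefore gives the following.
\begin{itemize}
\item[(6)] For a tame box there are sets $E_d\subseteq T_d$ such that, at every increasing tuple $(a_1,\ldots,a_m)$ in the box, $\partial^dS(\{a_1,\ldots,a_m\})$ is the set of values of the terms in $E_d$.
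\end{itemize}
Terms of depth $k-1$ are constant, so $\rho(S(\{a_1,\ldots,a_m\}))$ is the same for all increasing tuples in a tame box. We call this number the \emph{rank} of the box.

\begin{lemma}\label{jump}
There are tame boxes $Y\times A_3\times\cdots\times A_k$ and $A_1\times A_2\times A_3\times\cdots\times A_k$ such that $A_1,A_2\subseteq Y$ and the second box has greater rank than the first.
\end{lemma}

\begin{proof}
We construct tame boxes $Y^m\times B^m_m\times\cdots\times B^m_1$ for $m=0,1,2,\ldots$\,. The box for $m=0$ is obtained by thinning $\Omega$. To pass from $m$ to $m+1$, split $Y^m$ into two uncountable sets, use these as the first two factors, and apply Lemma \ref{tame}.

For finite $J\subseteq\ben$, choose $m$ with $J\subseteq\{1,\ldots,m\}$. Let $v(J)$ be the rank of the box obtained from the $m$th one by keeping only $Y^m$ and the $B^m_j$ with $j\in J$. This does not depend on $m$, and $v$ is monotone under inclusion.

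Suppose that $v(J\cup\{i\})=v(J)$ whenever $|J|=k-2$ and $i$ is greater than all elements of $J$. Then, for $j_1<\cdots<j_{k-1}$,
$$v(\{j_2,\ldots,j_{k-1}\})\leq v(\{j_1,\ldots,j_{k-1}\})=v(\{j_1,\ldots,j_{k-2}\})\,.$$
Let $M=v(\{1,\ldots,k-2\})$. Repeated use of this relation shows that $v(J)\leq M$ for all $J\subseteq\{k-1,k,\ldots\}$ of size $k-1$.

Take an increasing tuple $(y,b_m,\ldots,b_1)$ in the $m$th box, with $m$ large. Consider any set $u$ of $k$ of the points $b_{k-1},\ldots,b_m$. Let $i$ be the largest of their subscripts and $J$ the set of the others. Since $b_i\in Y^{i-1}$, we have $\rho(S(u))=v(J)\leq M$. This contradicts Lemma \ref{large}, applied to the points $f(b_{k-1}),\ldots,f(b_m)$ for a moving $f\in F_0$. (There is such an $f$ because the sets $S_a$ are distinct.)

So $v(J\cup\{i\})>v(J)$ for some $J$ of size $k-2$ and some $i$ above $J$. Take $Y=Y^{i-1}$, $A_1=Y^i$ and $A_2=B^i_i$, and let $A_3,\ldots,A_k$ be the sets $B^i_j$ for $j\in J$, in decreasing order of $j$.
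\end{proof}

We now show that reversing the order of the first two indices changes the colour.

\begin{lemma}\label{swap}
The colour $\chi(S(u))$ is not the same for all $k$-element sets $u\subseteq\Omega$.
\end{lemma}

\begin{proof}
Take boxes as in Lemma \ref{jump}, and let the sets $T_d$ witness that the second is tame. Choose $a,\tilde a\in A_1$ and $b,\tilde b\in A_2$ with $a<b$ and $\tilde b<\tilde a$. Above these four points, choose an increasing tuple from $A_3\times\cdots\times A_k$, and let $H$ be the set of its entries. Put
$$S=S(\{a,b\}\cup H)\quad\text{and}\quad\tilde S=S(\{\tilde a,\tilde b\}\cup H)\,.$$
We shall show that $\chi(S)\neq\chi(\tilde S)$.

For $y\in\{a,b,\tilde a,\tilde b\}$, let $P_d(y)=\partial^dS(\{y\}\cup H)$. By (5), and by (6) for the first box, there are sets $C_d$ not depending on $y$ such that
$$P_d(y)=C_d\cup\{f(y):f\in F_d\text{ is moving}\}\,.\eqno(7)$$
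Call an element of $\partial^dS$ \emph{old} if it lies in $P_d(a)\cup P_d(b)$, and \emph{new} otherwise. Every element of $S$ is old, while $\rho(S)$ is new by the choice of the boxes.

At each depth $d$, let $\varphi$ be the injection that sends the value of a term of $T_d$ at $(a,b,H)$ to its value at $(\tilde a,\tilde b,H)$. It moves only the points $f(a)$ and $f(b)$ with $f$ moving. So it fixes all new elements, and it is the identity at depth $k-1$.

Call a pair $\{f(a),g(b)\}$ \emph{exceptional} if $f$ and $g$ are twin combs. On all other pairs $\varphi$ preserves $\prec$ and commutes with $\Delta$, by tameness and (4). An exceptional pair has $\Delta$-value $f'(a)$, and its image has $\Delta$-value $g'(\tilde b)$. By (7), $f'(a)$ and $g'(b)$ are old elements of $\partial^{d+1}S$, and their images $f'(\tilde a)$ and $g'(\tilde b)$ lie in $\partial^{d+1}\tilde S$. It follows by induction that $\varphi$ maps $\partial^dS$ onto $\partial^d\tilde S$ for every $d$. In particular $\rho(S)=\rho(\tilde S)$.

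Let $e_s$ and $\tilde e_s$ be the points of Definition \ref{defchi} for $S$ and $\tilde S$. Choose a longest word $s$ such that $e_s$ is new and $e_s=\tilde e_s$. The empty word qualifies, and $|s|\leq k-2$ since $S$ has no new elements. Write $e=e_s\in\partial^{d+1}S$.

As $e$ is new and $\varphi(e)=e$, neither an exceptional pair nor its image has $\Delta$-value $e$. So $\varphi$ maps the left ends of $e$ for $S$ onto those for $\tilde S$, and likewise for right ends. If a point lies in no exceptional pair, then $\varphi$ preserves its $\prec$-relation to every other point. Hence, for $i\in\{0,1\}$,
$$\tilde e_{si}=\varphi(e_{si})\quad\text{whenever $e_{si}$ lies in no exceptional pair.}\eqno(8)$$
If $e_{si}$ were new, then (8) would give $\tilde e_{si}=e_{si}$, contrary to the choice of $s$. So $e_{s0}$ and $e_{s1}$ are both old. As $e$ is new, they do not both lie in $P_d(a)$, and they do not both lie in $P_d(b)$. By (7), there are moving $f,g\in F_d$ with
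$$\{e_{s0},e_{s1}\}=\{f(a),g(b)\}\,.$$

If $f$ and $g$ were not twins, then by (3) and $(*)$ we would have $e=\Delta(f(a),g(a))$ or $e=\Delta(f(b),g(b))$, and $e$ would be old. So they are twins. The pair is not exceptional, so by Lemma \ref{cones} both functions are wild. Thus (8) applies to both $e_{s0}$ and $e_{s1}$.

We claim that $f=g$. By tameness, $\Delta(f(a_1),g(a_2))$ is a term. It depends on no variables other than $a_1$ and $a_2$, and it takes the new value $e$ at $(a,b,H)$, so it is the constant $e$. Hence $f[A_1]$ and $g[A_2]$ lie in cones $K_1$ and $K_2$ given by the two one-step extensions of a sequence of length $e$. Since $f$ and $g$ are twins, $g(a_1)\in K_1$ for all but countably many $a_1\in A_1$, and $f(a_2)\in K_2$ for all but countably many $a_2\in A_2$. So the terms $\Delta(f(a_1),f(a_2))$ and $\Delta(g(a_1),g(a_2))$ equal $e$ on a thinning of the box. Moving functions are injective, so these terms are also the constant $e$.

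It follows that $f(a)$ and $g(a)$ are ends of $e$ on one side, while $f(b)$ and $g(b)$ are ends of $e$ on the other. The minimality of $e_{s0}$ and $e_{s1}$ gives $f(a)\preceq g(a)$ and $g(b)\preceq f(b)$. By (1) we have $f=g$, as claimed.

Since $f$ is strictly increasing, $f(a)<f(b)$ and $f(\tilde a)>f(\tilde b)$. By (8), the word $s$ lies in exactly one of $\chi(S)$ and $\chi(\tilde S)$.
\end{proof}

\begin{theorem}\label{groups}
Let $k\geq2$ and let $G$ be an abelian group. The following are equivalent.
\begin{itemize}
\item[(a)] There is a finite colouring of $G$ such that $FS_k(X)$ is not monochromatic for any uncountable $X\subseteq G$.
\item[(b)] $|G|\leq\beth_{k-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
The Erd\H os--Rado theorem \cite{ER} says that, if the $k$-element subsets of a set of size greater than $\beth_{k-1}$ are countably coloured, then some uncountable set has all its $k$-element subsets the same colour. Colouring each $k$-element subset of $G$ by the colour of its sum, we see that (a) implies (b).

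Now assume (b). We pass to supports in the usual way, as in \cite{FBR}. The divisible hull of $G$ is a direct sum of at most $\beth_{k-1}$ countable groups. So we may regard $G$ as a subgroup of $\bigoplus_{\alpha\in I_0}G_\alpha$ with each $G_\alpha$ countable. Give $x$ the colour $\chi(\supp(x))$.

Let $X\subseteq G$ be uncountable. Each finite set is the support of only countably many elements. So, by the $\Delta$-system lemma, there are $x_a\in X$ for $a<\omega_1$ whose supports are distinct and form a $\Delta$-system, and which all have the same restriction $x^*$ to the root $R$. The sets
$$S_a=\supp(kx^*)\cup(\supp(x_a)\setminus R)$$
are distinct and form a $\Delta$-system. For each $k$-element set $u\subseteq\omega_1$, the support of $\sum_{a\in u}x_a$ is $\bigcup_{a\in u}S_a$. By Lemma \ref{swap}, $FS_k(X)$ is not monochromatic.
\end{proof}

For $k=2$ this proof uses two colours, in agreement with \cite{K} and \cite{SW}.

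\begin{question}
Do two colours suffice in Theorem \ref{groups} for every $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CS} A. Chernikov and S. Shelah, \emph{On the number of Dedekind cuts and two-cardinal models of dependent theories}, J. Inst. Math. Jussieu \textbf{15} (2016), 771--784; arXiv:1308.3099.

\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{FR} I. Feldman and A. Rinot, \emph{Sums of triples in Abelian groups}, arXiv:2301.01671.

\bibitem{FBR} D. Fern\'andez-Bret\'on and A. Rinot, \emph{Strong failures of higher analogs of Hindman's theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8939--8966.

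\bibitem{HLS} N. Hindman, I. Leader and D. Strauss, \emph{Pairwise sums in colourings of the reals}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 275--287; arXiv:1505.02500.

\bibitem{K} P. Komj\'ath, \emph{A certain 2-coloring of the reals}, Real Anal. Exchange \textbf{41} (2016), 227--231.

\bibitem{KLRSSV} P. Komj\'ath, I. Leader, P. A. Russell, S. Shelah, D. T. Soukup and Z. Vidny\'anszky, \emph{Infinite monochromatic sumsets for colourings of the reals}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2673--2684.

\bibitem{LR} I. Leader and P. A. Russell, \emph{Monochromatic infinite sumsets}, New York J. Math. \textbf{26} (2020), 467--472.

\bibitem{SW} D. T. Soukup and W. Weiss, \emph{Sums and anti-Ramsey colourings of $\ber$}, unpublished manuscript.

\bibitem{Z} J. Zhang, \emph{Monochromatic sumset without large cardinals}, Fund. Math. \textbf{250} (2020), 243--252.

\end{thebibliography}

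\end{document}
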